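\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bL}{\mathbb L}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rd}{\mathrm d}
\newcommand{\dd}{\mathrm d_{\mathrm{dR}}}
\newcommand{\db}{\bar\partial}
\newcommand{\dm}{\mathrm{dm}}
\newcommand{\virt}{\mathrm{virt}}
\newcommand{\dbo}{\mathrm{dbo}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Ker}{Ker}
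\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Virtual fundamental classes for $-2$-shifted 2-forms which are not closed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borisov and Joyce make the analytic space of a $-2$-shifted symplectic derived scheme into a derived smooth manifold, and so obtain virtual classes. We prove that neither closedness of the 2-form nor the derived structure is needed for this. Any Hausdorff, second countable complex analytic space with a three-term symmetric obstruction theory of rank $n$ is a derived manifold of real dimension $n$, uniquely up to bordisms fixing the topological space.

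Deformation invariance is more delicate. We prove it, modulo torsion, for all proper oriented families of derived schemes with a nondegenerate $-2$-shifted 2-form, closed or not. The proof expresses the change in the virtual class through Euler classes on projective varieties, and shows that these are torsion by a residue formula. Without the derived structure, deformation invariance is false: we give a proper family of symmetric obstruction theories whose virtual count jumps from $0$ to $2$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Moduli spaces of sheaves on Calabi--Yau 4-folds carry three layers of structure. The strongest is a {\it $-2$-shifted symplectic structure\/} \cite{PTVV}, a closed, nondegenerate 2-form of degree $-2$ on a derived scheme $\bX$. Dropping closedness leaves what Borisov and Joyce \cite{BJ} call a {\it $-2$-shifted presymplectic structure}. Dropping the derived scheme as well leaves a classical scheme $X$ with a three-term {\it symmetric obstruction theory}. This paper studies which layer is responsible for the virtual class, and which for its deformation invariance.

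The main theorem of Borisov and Joyce \cite[Th.~1.1]{BJ} starts from the strongest layer and produces a derived smooth manifold $\bX_\dm$. Closedness enters through the Darboux Theorem of \cite{BBJ}, and they leave open whether this step holds for presymplectic forms \cite[Rem.~3.9]{BJ}. Our first result, proved in \S\ref{s33}, shows that it does, and that the weakest layer is already enough.

\begin{thm}
\label{thmA}
Let $X$ be a Hausdorff, second countable complex analytic space with a symmetric obstruction theory of virtual dimension $n\in\Z$.
\begin{itemize}
\item[\bf(a)] The topological space $X$ can be made into a derived manifold $\bX_\dm$ of real virtual dimension $n$, adapted to the obstruction theory in the sense of \S\ref{s32}. Orientations of the obstruction theory correspond bijectively to orientations of $\bX_\dm$.
\item[\bf(b)] Any two adapted derived manifolds are joined by a bordism with topological space $X\times[0,1]$, compatible with orientations. If $X$ comes from a $-2$-shifted symplectic derived scheme, the derived manifolds of \cite{BJ} are adapted.
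\item[\bf(c)] Suppose instead that the obstruction theory is relative to a morphism from $X$ to a complex $k$-manifold $Z$, and is weakly isotropic in the sense of \S\ref{s31}. Then $X$ can be made into a derived manifold of dimension $n+2k$ over $Z$ with adapted fibres, and orientations correspond as in {\bf(a)}.
\end{itemize}
\end{thm}

So if $X$ is compact and oriented, it has a canonical virtual class $[X]_\virt$ in $H_n(X;\Z)$, and a canonical class $[X]_\dbo$ in the oriented bordism group $B_n(*)$.

Weak isotropy is automatic over a point, but not in families. When it fails, the local equations for $\bX_\dm$ acquire extra zeros, and the bordism proof of deformation invariance breaks down. Our principal result is that deformation invariance holds nevertheless, modulo torsion, provided we keep the derived structure.

\begin{thm}
\label{thmB}
Let $Z$ be a connected $\C$-scheme of finite type, and $\bX\to Z$ a proper, locally finitely presented morphism of derived schemes with an oriented relative $-2$-shifted presymplectic structure $\omega$ of virtual dimension $n$. Then the images of $[X_z]_\virt$ in $H_n(X;\Q)$ and of $[X_z]_\dbo$ in $B_n(*)\otimes\Q$ are independent of $z\in Z(\C)$. In particular, for $n=0$ the integer virtual count is constant.

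If $\dd\omega$ vanishes in $H^{-2}(\Lambda^3\bL_{\bX_z})$ for every $z$, the same holds in $H_n(X;\Z)$ and $B_n(*)$.
\end{thm}

In contrast to Theorem \ref{thmA}, here the derived structure cannot be dropped.

\begin{thm}
\label{thmC}
There is a projective morphism $X\to\mathbb A^1$ with an oriented relative symmetric obstruction theory of virtual dimension $0$, such that $X_z$ is empty for $z\ne0$ and $[X_0]_\virt$ has degree $2$.
\end{thm}

One point remains unsettled. When the fibrewise forms are not closed, we prove that the change in the integral class is torsion, but we do not know whether it can be nonzero.

Earlier work on these classes relies on closedness, or on one of its consequences. Oh and Thomas \cite{OT1} use the Darboux Theorem to show that the intrinsic normal cone is isotropic, and build an algebraic virtual cycle from this. In \cite{OT2} they compare it with the class of \cite{BJ} for projective $X$. Kiem and Park \cite{KiPa} and Park \cite{Park1} work with obstruction theories, and take isotropy of the cone as a hypothesis. Example \ref{ex1} gives a presymplectic derived scheme on which no nondegenerate form satisfies that hypothesis.

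For families, Park \cite{Park2} proves deformation invariance when the symplectic form is exact, and observes that the relative constructions of \cite{BJ,OT1} need this condition. Karpov \cite{Karp} extends the construction of $\bX_\dm$ to derived analytic spaces with locally exact relative symplectic forms, and notes that the argument for \cite[Th.~3.22]{BJ} is incorrect. We do not use that theorem. The last part of Theorem \ref{thmB} covers the families of \cite[Def.~3.20]{BJ}.

Several of our ideas come from elsewhere. Dividing by a negative definite subbundle is the method of \cite{BJ}. The elementary Lemma \ref{lemiso} is a quadratic version of the cone reduction of Kiem and Li \cite{KiLi}, and of Behrend's treatment of almost closed 1-forms \cite{Behr}. Global smooth charts and limits of graphs were applied to these classes in \cite{OT2}. The argument of \S\ref{s6} follows the pattern of the residue formulae of Bott \cite{Bott} and Ohtsuki \cite{Ohts}.

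We fix notation in \S\ref{s2}. Section \ref{s3} states three technical theorems, deduces the results above from them, and gives the examples. The technical theorems are proved in \S\ref{s4}--\S\ref{s6}.

\section{Background material}
\label{s2}

Throughout, $\pi:X\to Z$ is a morphism from a Hausdorff, second countable complex analytic space to a complex manifold, which may be a point. Schemes are given the analytic topology unless we say otherwise. For a submersion $V\to Z$, the bundles $TV,T^*V$ and all derivatives on $V$ are taken {\it relative to\/} $Z$.

\subsection{Symmetric obstruction theories}
\label{s21}

Write $L_{X/Z}$ for the truncated cotangent complex. If $X$ is cut out by an ideal $I$ in a manifold $V$ submersive over $Z$, it is $[I/I^2\to T^*V|_X]$.

\begin{dfn}
A {\it symmetric obstruction theory\/} on $X/Z$ of virtual dimension $n$ consists of a perfect complex $\bT$ of rank $n$ and amplitude $[0,2]$, a morphism $\phi:\bT^\vee\to L_{X/Z}$ which is bijective on $H^0$ and surjective on $H^{-1}$, and a morphism $\omega:\Lambda^2\bT\to\cO_X[-2]$ inducing $\bT\cong\bT^\vee[-2]$.

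It restricts to a symmetric obstruction theory on each fibre $X_z$. For $x\in X$ put $T_x=H^0(\bT|_x)$ and $H_x=H^1(\bT|_x)$. Then $\omega$ gives a nondegenerate quadratic form $Q_x$ on $H_x$, and $n=2\dim_\C T_x-\dim_\C H_x$.
\end{dfn}

\begin{dfn}
A {\it chart\/} $(V,E,F,s,t)$ consists of a holomorphic submersion $V\to Z$, holomorphic vector bundles $E,F$ on $V$, a section $s$ of $E$ whose ideal $I$ cuts out an open subspace of $X$, and a morphism $t:E\to F$ with $t(s)\in I^2F$, together with an identification
\[
\bT\cong\bigl[TV\xrightarrow{\ \rd s\ }E\xrightarrow{\ t\ }F\bigr]\big|_X
\]
under which $\phi$ is given by $s:E^*\to I/I^2$ and the identity of $T^*V$.

Shrinking $V$, we represent $\omega$ by a chain map and extend its components to $V$. This gives a symmetric form $Q$ on $E$ and a pairing of $TV$ with $F$ such that
\begin{equation}
\label{eqchain}
Q(\rd s(v),e)\equiv\langle v,t(e)\rangle\mod I.
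\end{equation}
The chart is {\it minimal at\/} $x$ if $\rd s|_x=0$ and $t|_x=0$. Then both pairings are nondegenerate at $x$, and we shrink $V$ so that they are nondegenerate everywhere.
\end{dfn}

\begin{lem}
\label{lemchart}
There is a minimal chart at each $x\in X$, which can be taken algebraic if the data are algebraic. Given two charts $(V,E,\ldots)$ and $(V',E',\ldots)$ around $x$, near $x$ there are a holomorphic map $g:V'\to V$ over $Z$ extending the identity of $X$, and a morphism $\hat g:E'\to g^*E$ with $\hat g(s')=g^*s$ which induces the identity on every $H_y$.
\end{lem}

\begin{proof}
Embed a neighbourhood of $x$ in some $V$ with $TV|_x=T_x$. Locally $T^*V|_X\to L_{X/Z}$ lifts to $\bT^\vee$. The cone of the lift has amplitude $[-2,-1]$, so it is a complex $F^*\to E^*$, whose differential we may take to vanish at $x$. Thus $\bT^\vee\cong[F^*\to E^*\to T^*V|_X]$. After a homotopy, $\phi$ is a chain map equal to the identity in degree $0$. Its component $E^*\to I/I^2$ is surjective and kills $F^*$. Lifting to $V$ gives $s$ and $t$.

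For the second part choose any local extension $g$, and represent the identity of $\bT^\vee$ by a chain map $c$ from the first complex to the second. Then $\phi'\circ c$ and $g^*\circ\phi$ differ by a homotopy $T^*V|_X\to I'/I'^2$. Lift this to $E'^*$ and use it to change $c$, so that the two maps agree. The transpose of $c$ in degree $-1$ then extends to $\hat g$ with $\hat g(s')\equiv g^*s$ modulo $I'^2$. Adding to $\hat g$ a morphism with coefficients in $I'$ gives equality.
\end{proof}

\subsection{Orthogonal bundles and orientations}
\label{s22}

Let $(G,Q)$ be a complex vector bundle of rank $r$ with a nondegenerate quadratic form. A {\it maximal negative\/} subbundle $G^-$ is a real subbundle of rank $r$ on which $\Re Q$ is negative definite. The space of these is contractible. Put $G^+=G/G^-$. An {\it orientation\/} of $G$ is an orientation of $G^+$, and $\Eul(G)$ denotes the Euler class of $G^+$.

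If $K\subseteq G$ is an isotropic complex subbundle then $K\cap G^-=0$. By counting dimensions, $K^\perp\cap G^-$ maps isomorphically to a maximal negative subbundle of $K^\perp/K$, and
\begin{equation}
\label{eqred}
(K^\perp/K)^+=G^+/K.
\end{equation}
Using the complex orientation of $K$, orientations of $G$ and $K^\perp/K$ correspond.

An {\it orientation\/} of a symmetric obstruction theory is a square root of the trivialization of $(\det\bT)^2$ given by $\omega$. We use only the following description, for which see \cite[\S2.4, \S6.3]{BJ} and \cite[\S2, \S4]{OT1}. In a minimal chart $H_y=K^\perp/K$ for $K=\Im\rd s|_y$. An orientation is a choice of orientation of every $(H_y,Q_y)$ which in each minimal chart is locally induced by an orientation of $E$.

\subsection{Presymplectic derived schemes}
\label{s23}

Let $\bX\to Z$ be a locally finitely presented morphism from a derived scheme to a scheme, with truncation $X$. A {\it relative $-2$-shifted presymplectic structure\/} is a nondegenerate class $\omega\in H^{-2}(\bX,\Lambda^2\bL_{\bX/Z})$, as in \cite[\S2.3]{BJ}. It makes $\bT=\bT_{\bX/Z}|_X$ into a symmetric obstruction theory. It also has a de Rham differential $\dd\omega\in H^{-2}(\bX,\Lambda^3\bL_{\bX/Z})$. These notions commute with base change \cite{PTVV}.

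Let $Z$ be smooth. Zariski locally $\bX$ is the spectrum of a cdga $(A,\delta)$ with $V=\Spec A^0$ smooth over $Z$, which is free over $A^0$ on finitely many generators in each negative degree. This gives a chart \cite[\S3.2, \S3.7]{BJ}, in which the components of $s$ are the $\delta y_a$, for $y_a$ the generators of degree $-1$. (If there are generators in degree $-3$, we take $F$ to be the kernel of the next differential in $\bT$, which is a subbundle.) The following is our only use of derived geometry.

\begin{lem}
\label{lemcartan}
There is a morphism $\Theta:\Lambda^3\bT\to\cO_X[-2]$, a universal multiple of $\dd\omega|_X$, with the following property. In each chart of this kind, $Q$ and the component $TV\otimes E\otimes E\to\cO$ of $\Theta$ have representatives on $V$ satisfying
\begin{equation}
\label{eqcartan}
\rd\bigl(Q(s,s)\bigr)=2\Theta(-,s,s).
\end{equation}
\end{lem}

\begin{proof}
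Let $\iota$ be contraction with the vector field $\delta$, that is, the derivation of the de Rham algebra of $A$ with $\iota(a)=0$ and $\iota(\dd a)=\delta a$ for $a\in A$. Up to sign, the internal differential on forms is $\iota\dd-\dd\iota$. It commutes with $\iota$ as $\delta^2=0$. So it kills both $\omega$ and $\iota\omega$, and
\[
\dd\,\iota^2\omega=\iota\,\dd\,\iota\omega=\iota^2\dd\omega.
\]
Now $\iota$ kills $\dd A^0$. For degree reasons, $\iota^2$ therefore sees only the terms $\dd y_a\,\dd y_b$ of $\omega$, and the terms $\dd x\,\dd y_a\,\dd y_b$ of $\dd\omega$ with $x\in A^0$. It replaces each $\dd y_a$ in them by $s_a$. This gives \eqref{eqcartan}.
\end{proof}

\subsection{Derived manifolds and virtual classes}
\label{s24}

We use Joyce's d-manifolds; see \cite[\S2.6]{BJ} for the passage to other models. A {\it Kuranishi neighbourhood\/} $(M,O,\sigma)$ is a manifold $M$ with a smooth section $\sigma$ of a real vector bundle $O$. It defines a derived manifold of dimension $\dim M-\rank O$, with underlying $C^\infty$-scheme $\sigma^{-1}(0)$, tangent spaces $\Ker\rd\sigma$ and obstruction spaces $\Coker\rd\sigma$. A {\it morphism\/} $(g,\hat g):(M,O,\sigma)\to(M',O',\sigma')$ is a smooth map $g$ with a bundle map $\hat g:O\to g^*O'$ such that $\hat g(\sigma)=g^*\sigma'$. We need these facts from \cite[\S4]{Joyc} and \cite[\S2.5--\S2.6]{BJ}.
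\begin{itemize}
\item[(D1)] Up to 2-isomorphism, a morphism of derived manifolds is given locally by some $(g,\hat g)$. It is an equivalence if it is a homeomorphism and is bijective on all tangent and obstruction spaces.
\item[(D2)] A derived manifold whose tangent spaces have bounded dimension is equivalent to a single Kuranishi neighbourhood.
\item[(D3)] Derived manifolds and their morphisms can be glued over open covers of Hausdorff, second countable spaces. In particular, a Kuranishi atlas over $Z$ defines a derived manifold over $Z$, \cite[Th.~2.18]{BJ}.
\item[(D4)] A compact oriented derived manifold has a class in $B_n(*)$. If its topological space $X$ is a Euclidean neighbourhood retract, as compact analytic spaces are, it has a class in $H_n(X;\Z)$. These are invariant under bordisms with space $X\times[0,1]$. For $(M,O,\sigma)$ both are given by the zero set of a small transverse perturbation of $\sigma$.
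\end{itemize}

\section{The main results}
\label{s3}

Sections \ref{s31}--\ref{s33} prove Theorem \ref{thmA}, and \S\ref{s34} proves Theorem \ref{thmB}. Theorem \ref{thmC} is the second example of \S\ref{s35}. Fix a symmetric obstruction theory on $X/Z$.

\subsection{Weak isotropy}
\label{s31}

The intrinsic normal cone is isotropic if $Q(s,s)\in I^3$, a condition independent of the chart. We need less.

\begin{dfn}
The obstruction theory is {\it weakly isotropic\/} if, in every chart and for every $\epsilon>0$, we have $|Q(s,s)|\le\epsilon|s|^2$ on a neighbourhood of $s^{-1}(0)$.
\end{dfn}

\begin{lem}
\label{lemiso}
In every chart, $f=Q(s,s)$ satisfies $\rd f\in I^2\,T^*V$. If $Z$ is a point, the obstruction theory is weakly isotropic.
\end{lem}

\begin{proof}
Put $e=s$ in \eqref{eqchain}. The error then lies in $I^2$, and so does $t(s)$. Hence $\rd f=2Q(\rd s,s)+(\rd Q)(s,s)\in I^2\,T^*V$. If $Z$ is a point, the \L ojasiewicz gradient inequality \cite{Loja} gives $0<\theta<1$ with $|f|^\theta\le C|\rd f|\le C'|s|^2$ near any given zero of $s$. So $f=o(|s|^2)$.
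\end{proof}

This fails in families, even symplectic ones: take $V=Z=\C$, $E=\C$ and $s=z$. Here the image $\Re z$ of $s$ in $E^+$ has more zeros than $s$.

\subsection{Adapted Kuranishi neighbourhoods}
\label{s32}

Regard $X$ as a $C^\infty$-scheme, whose structure sheaf in a chart is the quotient of $C^\infty_V$ by the real and imaginary parts of the components of $s$, as in \cite[\S1.2]{OT2}. Thus a smooth map from $X$ to a manifold is locally a smooth map from $V$, taken modulo this ideal.

Without a derived scheme we cannot use the strictly commuting atlases of \cite[\S3.1]{BJ}. We record only the effect of our local constructions on the vector spaces $H_x$, as this can be patched by partitions of unity.

\begin{dfn}
\label{dfnsystem}
A {\it system\/} $(M,O,\sigma,i,p)$ on an open set $U\subseteq X$ consists of a Kuranishi neighbourhood $(M,O,\sigma)$ with a submersion $M\to Z$, a smooth map $i:U\to M$ over $Z$, and real linear maps $p_x:H_x\to\Coker\rd\sigma|_{i(x)}$ for $x\in U$. We require that near each point there are a chart and a smooth morphism $(g,\hat g):(V,E,s)\to(M,O,\sigma)$ over $Z$, such that $g$ induces $i$ and $\hat g$ induces all the $p_y$.

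The system is {\it embedded\/} if $i$ is a homeomorphism onto a closed subset and $\rd i$ is injective on every $T_x$. We then identify $U$ with $i(U)$. An embedded system is called
\begin{itemize}
\item {\it full\/} at $x$ if $\Ker\rd\sigma|_x=T_x$ and $p_x$ is injective;
\item {\it adapted\/} at $x$ if $\Ker\rd\sigma|_x=T_x$ and $p_x$ is surjective, with kernel a maximal negative subspace of $(H_x,Q_x)$.
\end{itemize}
It is {\it full\/} or {\it adapted\/} if this holds for all $x\in U$. For an adapted system the fibres of $M\to Z$ have dimension $n+\rank O$.

Let $Z$ be a point. An {\it adapted derived manifold\/} on $X$ is a derived manifold $\bY$, a morphism $i$ from $X$ to its underlying $C^\infty$-scheme which is a homeomorphism, and maps $p_x$ from $H_x$ to its obstruction spaces, such that $(\bY,i,p)$ is locally equivalent to an adapted system. By (D1), every Kuranishi neighbourhood on $\bY$ is then an adapted system.
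\end{dfn}

For example, if the pairings in a chart are nondegenerate and $E^-\subset E$ is maximal negative, then $(V,E^+,s+E^-)$ is adapted, by \eqref{eqred}.

\begin{prop}
\label{propnormal}
Let $(M,O,\sigma,i,p)$ be full or adapted at $x$, and take a chart minimal at $x$. Near $x$ we may write $M=V\times\R^c$ over $Z$, with
\begin{equation}
\label{eqnormal}
\sigma(v,y)=P\bigl(s(v),y\bigr)
\end{equation}
for a smooth bundle map $P:E\oplus\R^c\to O$ inducing $p$. In the full case $P$ is injective. In the adapted case $P$ is surjective, and for some $\epsilon>0$
\begin{equation}
\label{eqneg}
\Re Q(e,e)\le-\epsilon\bigl(|e|^2+|y|^2\bigr)\quad\text{for all }(e,y)\in\Ker P.
\end{equation}
Hence if the system is adapted and the obstruction theory is weakly isotropic, then $\sigma^{-1}(0)=U$ in a neighbourhood of $U$.
\end{prop}

\begin{proof}
By Lemma \ref{lemchart} we may take $(g,\hat g)$ to be defined on the given chart. As $TV|_x=T_x$, the map $g$ is an embedding near $x$, and we write it as $v\mapsto(v,0)$. Hadamard's Lemma gives \eqref{eqnormal}, with $P|_E=\hat g$. At $x$, the map $P$ takes $\R^c$ isomorphically to $\Im\rd\sigma$, and $E|_x=H_x$. So $P|_x$ is injective or surjective when $p_x$ is, and $\Ker P|_x$ projects isomorphically to $\Ker p_x$. This gives \eqref{eqneg} at $x$, and so nearby. Finally, at a zero of $\sigma$ close to $x$, \eqref{eqneg} and weak isotropy force $s(v)=0$ and $y=0$.
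\end{proof}

With Lemma \ref{lemiso}, this answers the question of \cite[Rem.~3.9]{BJ}. A bundle map $\varpi:\tilde O\to O$ takes a system $(M,\tilde O,\tilde\sigma,i,\tilde p)$ to a system $(M,O,\varpi\tilde\sigma,i,\varpi\tilde p)$. The next theorem is proved in \S\ref{s4}. It assumes no isotropy.

\begin{thm}
\label{thmext}
Let $L\subseteq X$ be compact.
\begin{itemize}
\item[\bf(a)] On a neighbourhood of $L$ there are a full system $(M,\tilde O,\tilde\sigma,i,\tilde p)$ with $M$ open in some $\R^m\times Z$, and a surjection $\varpi:\tilde O\to O$ taking it to an adapted system $(M,O,\sigma,i,p)$.
\item[\bf(b)] Given an adapted system $(M_0,O_0,\sigma_0,i_0,p_0)$ near a compact set $C\subseteq L$, we can arrange that near $C$ there is a morphism $(M_0,O_0,\sigma_0)\to(M,O,\sigma)$ over $Z$ taking $i_0,p_0$ to $i,p$.
\end{itemize}
\end{thm}

\subsection{Constructing derived manifolds}
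\label{s33}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lemiso}, (a) is a case of (c). Exhaust $X$ by compact sets $L_j$ with $L_j\subseteq L_{j+1}^\circ$. Apply Theorem \ref{thmext} repeatedly, with $C=L_j$ and $L=L_{j+1}$. By Proposition \ref{propnormal} we can shrink the resulting adapted systems to have zero sets $L_j^\circ$. The morphisms between successive systems respect $i$ and $p$, so they are bijective on kernels and cokernels of $\rd\sigma$. As they lie over $Z$, the same holds for the absolute derivatives. Together with their composites they form a Kuranishi atlas over $Z$, and (D3) gives $\bX_\dm$. Adapted systems restrict to adapted systems on each $X_z$, so the fibres are adapted.

The relative tangent space $T_x$ of $\bX_\dm$ is complex, and its relative obstruction space is $H_x/\Ker p_x=H_x^+$. Thus orientations of $\bX_\dm$ at $x$ correspond to orientations of $(H_x,Q_x)$. In Proposition \ref{propnormal}, $\Ker P$ projects to a maximal negative subbundle $E^-$, and $O/P(\R^c)=E^+$. So near $x$, continuous orientations of $\bX_\dm$ correspond to orientations of $E$. By \eqref{eqred} this agrees with the pointwise correspondence. This proves (a) and (c).

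For (b), we first show that an adapted derived manifold $\bY_0$ given near a closed set $C\subseteq X$ extends to all of $X$, after shrinking the neighbourhood of $C$. Take $L_0=\emptyset$, and suppose we have $\bY_j$ on an open set $U_j\supseteq C\cup L_j$. By (D2), near the compact set $C'=(C\cup L_j)\cap L_{j+2}$ it is a single adapted system. Theorem \ref{thmext} and (D1) give an adapted derived manifold near $L_{j+2}$, equivalent to $\bY_j$ on a neighbourhood $U'$ of $C'$. Glue its restriction to $L_{j+2}^\circ$ to the restriction of $\bY_j$ to $U'\cup(U_j\setminus L_{j+2})$. This gives $\bY_{j+1}$, and changes nothing near $C\cup L_j$. The $\bY_j|_{L_j^\circ}$ glue to the required extension.

Now let $\bY,\bY'$ be adapted on $X$. Give $X\times\C$ the absolute symmetric obstruction theory $\bT\oplus\cO\oplus\cO[-2]$, of dimension $n+2$. Then $\bY\times\C$ and $\bY'\times\C$ are adapted. So there is an adapted $\bY''$ on $X\times\C$ which agrees with the first near $X\times\{0\}$ and with the second near $X\times\{1\}$. The projection to $\C$ extends smoothly to each embedded system. By a partition of unity it extends to a morphism $\bY''\to\C$ which is the given projection near $X\times\{0,1\}$. As in \cite[\S6.4]{BJ}, the fibre product $\bY''\times_\C[0,1]$ is a bordism from $\bY$ to $\bY'$ with space $X\times[0,1]$. An orientation on $X$ orients $\bY''$, and hence the bordism.

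Finally, condition $(*)$ of \cite[Def.~3.6]{BJ} says that the Kuranishi neighbourhoods $(U_J,E_J^+,s_J^+)$ of \cite{BJ} are adapted systems, with $g$ the identity and $\hat g$ the projection $E_J\to E_J^+$. The coordinate changes of \cite[\S3.4]{BJ} restrict to the identity on $X$ and induce the identity on each $H_x$, so they respect $i$ and $p$.
\end{proof}

\subsection{Deformation invariance}
\label{s34}

The change of the virtual class in a family is measured by the following classes.

\begin{dfn}
An {\it admissible triple\/} $(S,G,e)$ consists of a smooth connected projective variety $S$, an oriented holomorphic orthogonal bundle $(G,Q)$ on $S$, and a nonzero rational section $e$ of a line subbundle $\ell\subseteq G$. We require that the divisor $\sum_j\mu_jD_j$ of $e$, where $\mu_j\ne0$, has simple normal crossing support $D$, and that $\ell|_D$ is isotropic. With $H_j=(\ell|_{D_j})^\perp/\ell|_{D_j}$, define
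\[
\kappa(S,G,e)=\Eul(G)\cap[S]-\sum\nolimits_j\mu_j\Eul(H_j)\cap[D_j]\ \in H_*(S;\Z).
\]
\end{dfn}

\begin{lem}
\label{lemkappa}
For any choice of $G^-$, the image $e^+$ of $e$ in $G^+$ has compact zero set in $S\setminus D$, and $\kappa(S,G,e)$ is the Euler class localized on this set. If $Q(e,e)$ is constant then $\kappa(S,G,e)=0$.
\end{lem}

\begin{proof}
The map $\ell\to G^+$ is injective on $D$, and so near $D$. This gives compactness. Multiply $e^+$ by a positive function on $S\setminus D$ so that it extends continuously by zero. Near $D$ we have $G^+\cong\ell\oplus G^+/\ell$ and $e^+=(e,0)$. By \eqref{eqred}, $D$ therefore contributes $\sum\mu_j\Eul(H_j)\cap[D_j]$ to $\Eul(G)\cap[S]$, and the other zeros contribute $\kappa$.

If $Q(e,e)$ is constant, scale $e$ so that $Q(e,e)\ge0$. Take $G^-=\sqrt{-1}\,G_\R$ for a real form $G_\R$ on which $Q$ is positive definite. Then $e^+$ has no zeros in $S\setminus D$.
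\end{proof}

The next two theorems are proved in \S\ref{s5} and \S\ref{s6}.

\begin{thm}
\label{thmjump}
Let $Z$ be a smooth algebraic curve, $0\in Z$, and $X\to Z$ a proper morphism of schemes with an oriented algebraic symmetric obstruction theory. Take $(M,O,\sigma)$ from Theorem \ref{thmext} with $L=X_0$, small enough that $O$ is oriented. Then for all $z$ near $0$, the difference $[X_0]_\virt-[X_z]_\virt$ in $H_n(M;\Z)$ is an integer combination of classes $\nu_*\kappa(S,G,e)$. Here $(S,G,e)$ is admissible, $\nu:S\to X_0$ is a morphism, and $G=H^1(\nu^*\bT)/\text{torsion}$. Moreover:
\begin{itemize}
\item[\bf(i)] Any algebraic morphism $\Psi:\bT^{\otimes(l+2)}\to\cO_X[-2]$, $l\ge0$, induces a holomorphic tensor $TS^{\otimes l}\otimes G\otimes G\to\cO_S$. At points of $D_j$ this satisfies $\Psi(v_1,\ldots,v_l,u,u)=0$ for all $u\in\ell$ and $v_1,\ldots,v_l\in TD_j$.
\item[\bf(ii)] If the obstruction theory comes from a presymplectic derived scheme over $Z$, then $\rd\bigl(Q(e,e)\bigr)=2\Theta(-,e,e)$ on $S$.
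\end{itemize}
\end{thm}

\begin{thm}
\label{thmres}
Let $(S,G,e)$ be admissible, and $R\in H^0(T^*S\otimes\End G)$ be self-adjoint for $Q$. Suppose that
\begin{align}
\rd\bigl(Q(e,e)\bigr)&=2Q(Re,e),\label{eqR1}\\
Q(R_{v_1}\cdots R_{v_l}u,u)&=0\quad\text{on $D_j$, for all $j,l$, $u\in\ell$ and $v_1,\ldots,v_l\in TD_j$.}\label{eqR2}
\end{align}
Then $\kappa(S,G,e)$ is a torsion class.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmB}]
Any two points of $Z$ are joined by a chain of images of smooth connected curves. So we may take $Z$ to be a smooth curve, and need only compare $X_0$ with $X_z$ for $z$ near $0$.

Consider a triple in Theorem \ref{thmjump}, and define $R$ by $Q(R_va,b)=\Theta(v,a,b)$. It is self-adjoint, as $\Theta$ is symmetric in arguments of degree $1$. Part (ii) gives \eqref{eqR1}. As $\omega$ is nondegenerate, there is a morphism $\beta:\bT\otimes\bT\to\bT$ with $\omega\circ(\beta\otimes\mathrm{id})=\Theta$, and it induces $R$. Part (i), applied to the composite of $\omega$ with $l$ copies of $\beta$, gives \eqref{eqR2}. Thus $\kappa(S,G,e)$ is torsion. If $\dd\omega$ vanishes on $\bX_0$ then $R=0$, so $Q(e,e)$ is constant, and $\kappa(S,G,e)=0$ by Lemma \ref{lemkappa}.

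Therefore $[X_0]_\virt-[X_z]_\virt$ is torsion in $H_n(M;\Z)$, and is zero in the second case. We may choose $M$ to retract onto an open subset of $X$, which proves the claims about $H_n(X)$. A transverse perturbation of $\sigma$ near $X_z$ in $\R^m\times\{z\}$ has zero set with stable tangent bundle $-O$. So the Pontryagin and Stiefel--Whitney numbers of $[X_z]_\dbo$ depend only on the class in $H_n(M;\Z)$. Pontryagin numbers determine an oriented bordism class modulo torsion, and both kinds together determine it \cite{Wall}.
\end{proof}

\subsection{Two examples}
\label{s35}

The first example shows that Theorem \ref{thmA} applies to more derived schemes than \cite[Th.~1.1]{BJ}. It plays the role of the example of Pandharipande and Thomas \cite{PaTh} for Calabi--Yau 3-folds.

\begin{ex}
\label{ex1}
Let $g_1(x,y)=x^5+y^5+x^2y^2$. In its Milnor algebra at $0$ it is a unit multiple of its Hessian, and so is nonzero. Put $g=g_1(x_1,x_2)+g_1(x_3,x_4)$, with Jacobian ideal $J$. The Milnor algebra of $g$ is the tensor square of that of $g_1$, and $g^2=2g_1\otimes g_1$ there. Hence $g^2\notin J$.

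Work on a Zariski neighbourhood $V$ of $0$ in $\C^4$ containing no other critical point. Let $\bX$ be the derived zero locus of the function $g$ on $T^*[-2]\mathbf{Crit}(g)$. It has generators $\alpha_j,\beta_j,\gamma$ in degree $-1$, with $\delta\alpha_j=\partial_jg$, $\delta\beta_j=0$ and $\delta\gamma=g$. This gives a chart minimal at $0$, with $E=A\oplus B\oplus\C$ of rank $4+4+1$ and $s=(\rd g,0,g)$, in which $t$ kills the last basis vector $e_0$. For one choice of sign, $\lambda=\dd\gamma\pm\sum\alpha_j\dd x_j$ is killed by $\delta$. Adding $\lambda^2$ to the pullback of the canonical symplectic form gives a presymplectic structure on $\bX$.

Let $Q$ come from any presymplectic structure on $\bX$. As $\rd g$ is an open map and $g=o(|\rd g|)$, every unit vector in $A|_0$ is a limit of $s/|s|$. So $Q|_0$ vanishes on $A$, by Lemma \ref{lemiso}. By \eqref{eqchain} the function $Q(s,e_0)$ has derivative in $I\,T^*V$. The \L ojasiewicz inequality makes it $o(|s|)$, so $Q|_0(A,e_0)=0$. An isotropic subspace of $\C^9$ has dimension at most $4$, so $Q|_0(e_0,e_0)\ne0$. Thus $Q(s,s)$ is a unit multiple of $g^2$ modulo $J$, and does not lie in $I^3\subseteq J+(g^3)$.

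So no nondegenerate form on $\bX$ has isotropic cone. By the Darboux Theorem \cite[Th.~5.18]{BBJ}, $\bX$ has no $-2$-shifted symplectic structure.
\end{ex}

\begin{ex}
\label{ex2}
We prove Theorem \ref{thmC}. Let $N$ be the blow-up of $\C^2_{x,y}$ at $0$, with exceptional curve $Y$. Take $Z=\mathbb A^1_z$ and $V=N\times Z$. Let $E=\cO_V^4$ with quadratic form $e_1e_2+e_3e_4$, and
\[
s=\bigl(x^2,\ y^2,\ x-z,\ -y^2(x+3z)\bigr).
\]
Then $I$ is generated by $\cO(-2Y)$ and $w=x-z$. So $X=s^{-1}(0)$ is isomorphic to the projective scheme $2Y$, and $X_z=\emptyset$ for $z\ne0$.

We have $f=Q(s,s)=y^2z(3z-2x)$, with relative derivative
\[
\rd f=2xy\,(x\,\rd y-y\,\rd x)+w\,(2y^2\,\rd x-8xy\,\rd y)+6w^2y\,\rd y.
\]
The form $x\,\rd y-y\,\rd x$ vanishes to order two along $Y$, so $\rd f\in I^2\,T^*V$. Put $F=T^*V$ and $t=Q(\rd s,-)$. Then $t(s)\in I^2F$, and differentiating gives $t\circ\rd s\equiv0$ modulo $I$. Thus $[TV\to E\to T^*V]|_X$ is a symmetric obstruction theory on $X/Z$ of virtual dimension $0$. It is orientable, as $(E,Q)$ is trivial.

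The map $e\mapsto(e_1+\bar e_2,e_3+\bar e_4)$ has maximal negative kernel. So $X_0$ has the adapted system $(N,\C^2,\sigma)$ with
\[
\sigma=\bigl(x^2+\bar y^2,\ x-\bar x\bar y^2\bigr).
\]
The degree of $[X_0]_\virt$ is the degree of $\sigma/|\sigma|$ on the boundary of a neighbourhood of $Y$, which is a small sphere in $\C^2$. There $\sigma$ is homotopic to $(\bar y^2,x)$ through nonvanishing maps. So the degree is $2$ for one of the two orientations.

Note that $s$ is exactly isotropic on the fibre $z=0$. By Theorem \ref{thmB}, the family does not come from a presymplectic derived scheme over $Z$.
\end{ex}

\section{Proof of Theorem \ref{thmext}}
\label{s4}

\subsection{Operations on systems}
\label{s41}

\begin{lem}
\label{lemlift}
Let $(M,O,\sigma,i,p)$ be a system. For every chart and every smooth $g:V\to M$ over $Z$ inducing $i$, there is locally a morphism $(g,\hat g)$ inducing $p$.
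\end{lem}

\begin{proof}
By Lemma \ref{lemchart} there is locally some morphism $(g',\hat g')$ on this chart inducing $i$ and $p$. Trivialize $O$ and take fibre coordinates on $M$. Then $g-g'=a(s)$ for a smooth, real linear $a$. Hence $g^*\sigma-g'^*\sigma=\Delta\,a(s)$, where $\Delta=\int_0^1\rd\sigma|_{g'+\lambda(g-g')}\,\rd\lambda$ equals $\rd\sigma$ at points of $X$. Take $\hat g=\hat g'+\Delta a$.
\end{proof}

Fix an embedding $i:U\to M$ as in Definition \ref{dfnsystem}. We use two operations on systems with this $i$.

{\it Cutting off.} Suppose a system is defined over an open set $M'\subseteq M$. Embed its bundle in a trivial bundle, multiply $\sigma$ and $p$ by a smooth function $\chi$ supported in $M'$, and extend by zero. The result is a system over $M$. It is full wherever $\chi\ne0$ and the original system is full.

{\it Sums.} Given finitely many systems $(O_j,\sigma_j,p_j)$ over $M$, there is a system $(\bigoplus O_j,\bigoplus\sigma_j,p)$ which projects to each of them. Locally, fix a chart and $g$, choose $\hat g_j$ by Lemma \ref{lemlift}, and let $p$ be induced by $\bigoplus\hat g_j$. Then combine these local choices of $p$ by a partition of unity on $M$. The result is a system: by Lemma \ref{lemlift}, near any point all the local choices are induced by bundle maps on one chart with one $g$, and we can take the same convex combination of these maps. The sum is full wherever one summand is full.

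\subsection{Constructing a full system}

Using cut-off functions and coordinates on finitely many charts, choose a neighbourhood $U$ of $L$ and a smooth topological embedding $i_1:U\to\R^b$ with $\rd i_1$ injective on each $T_x$. In case (a) put $i=(i_1,\pi)$.

In case (b), choose an embedding $j_0:M_0\to\R^a$, and a function $\chi$ on $U$ which equals $1$ near $C$ and is supported in the domain of $i_0$. Put $i=(\chi\cdot j_0\circ i_0,i_1,\pi)$. As the given system is embedded, $i_1=j_1\circ i_0$ near $C$ for some smooth $j_1:M_0\to\R^b$. Then $j_0,j_1$ define an embedding $j:M_0\to\R^{a+b}\times Z$ over $Z$, with $j\circ i_0=i$ near $C$. Let $M_1$ be a fibrewise tubular neighbourhood of $j(M_0)$. Let $O_1$ be the sum of $O_0$ and the normal bundle, and $\sigma_1$ the sum of $\sigma_0$ and the tautological section. After shrinking $M_1$ around $i(C)$ this is an adapted system with embedding $i$, and it receives a morphism from the given one.

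In both cases let $M$ be an open set in which $i(U)$ is closed. Near each $x\in L$ write $M=V\times\R^c$ for a chart minimal at $x$. Then the section $(s,y)$ of $E\oplus\R^c$ is a full system near $x$. Cut off finitely many of these and take their sum, including in case (b) a cut-off of $(O_1,\sigma_1)$ by a function equal to $1$ near $C$. After shrinking $U$ and $M$ we have a full system $(M,\tilde O,\tilde\sigma,i,\tilde p)$. In case (b), near $C$ there is a surjection $\tilde O\to O_1$ taking it to the adapted system above. It remains to find an adapted quotient of $\tilde O$ near $L$, equal to $O_1$ near $C$.

\subsection{Choosing the quotient}

We describe a quotient $O$ by the subbundle $W=O^*\subseteq\tilde O^*$. Let $a:\tilde O^*\to T^*M$ be the transpose of $\nabla\tilde\sigma$, for some connection $\nabla$. At $x\in U$, fullness says that $a_x$ has rank $m-2\dim_\C T_x$ and that $\tilde p_x^*:\Ker a_x\to H_x^*$ is surjective. Give $H_x^*$ the real quadratic form dual to $\Re Q_x$. Then $W$ gives a system adapted at $x$ if and only if
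\begin{itemize}
\item[$(\star)$] $a_x(W_x)=\Im a_x$, and $\tilde p_x^*$ maps $W_x\cap\Ker a_x$ isomorphically to a maximal positive definite subspace of $H_x^*$.
\end{itemize}
Such subspaces $W_x$ exist at every point, and they have dimension
\[
(m-2\dim_\C T_x)+\dim_\C H_x=m-n.
\]

There is a smooth quadratic form $b$ on $\tilde O^*$ whose restriction to each $\Ker a_x$ is pulled back from $H_x^*$. Locally we take the pullback of $(\Re Q)^{-1}$ under the map $\tilde O^*\to E^*$ given by Proposition \ref{propnormal}, and we patch by a partition of unity. Put $b_\lambda(w)=b(w)+\lambda|a(w)|^2$.

Suppose $b_\lambda$ is positive definite on a subspace $W_x$. Then $W_x\cap\Ker a_x$ injects into $H_x^*$ with positive definite image. So $\dim W_x\le m-n$, and equality implies $(\star)$. Conversely, if $W_x$ satisfies $(\star)$ then $b$ is positive definite on $W_x\cap\Ker a_x$, so $b_\lambda$ is positive definite on $W_x$ for $\lambda\gg0$.

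Positivity is an open condition, and persists as $\lambda$ increases. By compactness we can fix $\lambda$ such that $b_\lambda$ has exactly $m-n$ positive eigenvalues at all points of $U$ near $L$, and is positive definite on $O_1^*$ near $C$. Here eigenvalues are taken with respect to a metric on $\tilde O^*$. The $m-n$ largest eigenvalues are separated from the others near $L$, so their eigenspaces span a smooth subbundle $W_+$ on a neighbourhood of $L$ in $M$.

At points of $U$ near $L$ we have $b_\lambda\le0$ on $W_+^\perp$. Hence near $C$ the bundle $O_1^*$ is the graph of a map $\gamma:W_+\to W_+^\perp$, and at points of $U$ the graph of $c\gamma$ is positive definite for all $c\in[0,1]$. Let $W$ be the graph of $\chi'\gamma$, where $\chi'$ is a cut-off function with values in $[0,1]$, equal to $1$ near $C$ and supported close to $C$. Then $W$ satisfies $(\star)$ at all points of $U$ near $L$, and equals $O_1^*$ near $C$. This proves Theorem \ref{thmext}.

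\section{Proof of Theorem \ref{thmjump}}
\label{s5}

Shrinking $Z$, choose an algebraic \'etale coordinate $z$ vanishing only at $0$. We keep the full system $(M,\tilde O,\tilde\sigma,i,\tilde p)$ and the map $\varpi$ of Theorem \ref{thmext}. Near any point of $X_0$, Proposition \ref{propnormal} gives an algebraic minimal chart in which
\begin{equation}
\label{eqlocal}
\tilde\sigma=P(s,y),\qquad\sigma=\varpi P(s,y),
\end{equation}
where $P$ is injective, and \eqref{eqneg} holds on $\Ker\varpi P$.

\subsection{The extra zeros lie at finitely many scales}

Write $\sigma_z$ for the restriction of $\sigma$ to the fibre over $z$. By Lemma \ref{lemiso} and Proposition \ref{propnormal}, $X_z$ is open in $\sigma_z^{-1}(0)$. Choose a bounded open neighbourhood $N$ of $X_0$ in $\R^m$, such that $\sigma_0$ is defined on $\overline N$ and vanishes there only on $X_0$. For small $z$ the zero set of $\sigma_z$ in $N$ is compact, and lies in any prescribed neighbourhood of $X_0$. It is the disjoint union of $X_z$ and a compact set $Y_z$. Writing $[Y_z]$ for the Euler class of $\sigma_z$ localized on $Y_z$, homotopy invariance gives
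\begin{equation}
\label{eqdiff}
[X_0]_\virt-[X_z]_\virt=[Y_z]\quad\text{in }H_n(M;\Z).
\end{equation}

\begin{lem}
\label{lemscale}
Take a chart around $x\in X_0$, and $\epsilon>0$. There are $C>1$ and finitely many positive rationals $\rho$, such that each point of $V$ near $x$ with $|Q(s,s)|\ge\epsilon|s|^2>0$ satisfies $C^{-1}|z|^\rho\le|s|\le C|z|^\rho$ for one of these $\rho$.
\end{lem}

\begin{proof}
We may assume $V$ is connected and $s\not\equiv0$. Put $f=Q(s,s)$. Choose a log resolution $V'\to V$ of the ideal $zI$. Around each point over $x$ there are coordinates $u$ in which $I=(u^{\mathbf m})$ and $z$ is a unit times $u^{\mathbf a}$, for nonzero exponent vectors $\mathbf m,\mathbf a$. The function $|f|/|s|^2$ extends continuously to $V'$. By properness it is enough to work near a point over $x$ at which this function is at least $\epsilon$. There $f$ is a unit times $u^{2\mathbf m}$.

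In this paragraph $\rd$ is the absolute differential. By Lemma \ref{lemiso}, $\rd f$ lies in $I^2\Omega^1_V+\cO_V\,\rd z$. Hence on $V'$ we have
\[
\rd\log f\wedge\rd\log z=\alpha\wedge\rd\log z
\]
for a holomorphic 1-form $\alpha$. Expand both sides in the forms $\rd\log u_j\wedge\rd\log u_k$ and evaluate the coefficients at $u=0$. This gives $2\mathbf m\wedge\mathbf a=0$. So $\mathbf m=\rho\,\mathbf a$ for some $\rho$, and $|s|$ is comparable to $|z|^\rho$.
\end{proof}

By \eqref{eqneg}, at a point of $Y_z$ we have $|Q(s,s)|\ge\epsilon|s|^2>0$, and $|\tilde\sigma|$ is comparable to $|s|$. Cover $X_0$ by finitely many neighbourhoods on which \eqref{eqlocal} holds, and on which Lemma \ref{lemscale} holds with $\epsilon/2$ in place of $\epsilon$. We obtain $C>1$ and a finite set of exponents $\rho$, such that for small $z$ each point of $Y_z$ satisfies
\begin{equation}
\label{eqscale}
C^{-1}\le|z|^{-\rho}|\tilde\sigma|\le C
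\end{equation}
for some $\rho$. For small $z$ these ranges are disjoint, even with $2C$ in place of $C$. So $Y_z=\coprod_\rho Y_{z,\rho}$, and by \eqref{eqdiff} it is enough to compute each $[Y_{z,\rho}]$.

Fix $\rho=a/b$ with $a,b$ positive integers, and a small $z_1\ne0$. Multiplying the coordinate by a constant of modulus one, we may suppose that $z_1=\tau_1^b$ with $\tau_1>0$.

\subsection{Limits of graphs}
\label{s52}

In any algebraic chart, let $\Gamma\subseteq E|_{X_0}$ be the set of limits of sequences $\tau_j^{-a}s(v_j)$, where $\tau_j\to0$ in $\C^*$, the $v_j$ converge in $V$, and $z(v_j)=\tau_j^b$. It is the fibre at $\tau=0$ of the closure of the family of graphs of $\tau^{-a}s$ over $\{z=\tau^b\}$. So it is an algebraic set, empty or of pure dimension $d=\rank TV$.

As $t(s)\in I^2F$ we have $\Gamma\subseteq\Ker t$. Moving $v_j$ by $\tau_j^aw$ in fibre coordinates shows that $\Gamma$ is invariant under translation by $\rd s(w)$. Thus the fibre of $\Gamma$ at $x$ is the preimage of a subset $\Gamma_x\subseteq H_x$. By Lemma \ref{lemchart}, applied in both directions, $\Gamma_x$ is independent of the chart.

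Let $\tilde\Gamma\subseteq\tilde O|_{X_0}$ be the set of vectors whose class in $\Coker\rd\tilde\sigma|_x$ lies in $\tilde p_x(\Gamma_x)$. In the notation of \eqref{eqlocal} it is $P(\Gamma\times\R^c)$. Let $\cG$ be the union of $\tilde\Gamma$ and the graphs of $\tau^{-a}\tilde\sigma$ over $N\times\{\tau^b\}$, for real $0<\tau\le\tau_1$. By \eqref{eqlocal}, $\cG$ is closed in $\tilde O|_{N\times[0,z_1]}$.

Let $\cY$ be the set of $\tilde e\in\cG$ with $\varpi(\tilde e)=0$ and $C^{-1}\le|\tilde e|\le C$. Over $\tau>0$ it is $Y_{\tau^b,\rho}$. Over $\tau=0$ it consists of {\it all\/} nonzero vectors in $\tilde\Gamma\cap\Ker\varpi$, if $C$ was chosen large enough. Indeed, such a vector is $P(e,y)$ with $|Q(e,e)|\ge\epsilon(|e|^2+|y|^2)$. A sequence $v_j$ defining $e$ then satisfies the hypothesis of Lemma \ref{lemscale} with $\epsilon/2$, and the exponent it gives must be $\rho$ as $e\ne0$. This bounds $|e|$ above and below.

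So $\cY$ is compact, and is open in the zero set of $\varpi$ on $\cG$. The Thom class of $O$ therefore pulls back under $\varpi$ to a class of degree $m-n$ on $\cG$ supported on $\cY$. Cap product with this class, followed by projection to $M$, is a map on Borel--Moore homology
\[
\eta:H_m^\BM(\cG;\Z)\longrightarrow H_n(M;\Z).
\]
It takes the class of the graph at $\tau_1$ to $[Y_{z_1,\rho}]$. But $\cG\setminus\tilde\Gamma\cong N\times(0,\tau_1]$ has zero Borel--Moore homology. Hence
\begin{equation}
\label{eqeta}
[Y_{z_1,\rho}]\in\eta\bigl(H_m^\BM(\tilde\Gamma;\Z)\bigr).
\end{equation}

\subsection{Decomposing the limit}
\label{s53}

Divide $X_0$ into finitely many locally closed subvarieties $X_\alpha$ on which $\dim_\C T_x$ is a constant $t_\alpha$, ordered so that each $\bigcup_{\beta\le\alpha}X_\beta$ is closed. Over $X_\alpha$ the $H_x$ form an algebraic vector bundle, and the $\Gamma_x$ form a closed algebraic subset $\Gamma_\alpha$ of it. As $\rd s$ has rank $d-t_\alpha$ we have $\dim\Gamma_\alpha\le t_\alpha$. Also $\tilde\Gamma|_{X_\alpha}$ is an oriented affine bundle over $\Gamma_\alpha$ of real rank $m-2t_\alpha$. So $H_m^\BM(\tilde\Gamma|_{X_\alpha};\Z)$ is freely generated by the irreducible components $\Gamma'$ of $\Gamma_\alpha$ of dimension $t_\alpha$.

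Fix such a $\Gamma'$. As $X_0$ is proper, there is a smooth projective variety $S$ birational to $\Gamma'$ on which the projection extends to a morphism $\nu:S\to X_0$. After principalizing a Fitting ideal of $\nu^*\Omega^1_{X/Z}$, we may suppose that in each minimal chart the saturation $K$ of the image of $\nu^*\rd s$ is a subbundle of $\nu^*E$. It is isotropic, and $\Ker\nu^*t=K^\perp$. Thus
\[
G=H^1(\nu^*\bT)/\text{torsion}=K^\perp/K
\]
is an orthogonal bundle on $S$. The tautological section on $\Gamma'$ gives a rational section $e$ of $G$. Blowing up further, we may suppose that $e$ extends to a morphism $S\to\mathbb P(G\oplus\cO)$. If $e\ne0$, we may also suppose that it spans a line subbundle $\ell$, and that its divisor has simple normal crossing support $D$. Let $S'\subseteq S$ be the open set where $e$ is regular.

The real subbundles $\tilde K=P(K\oplus\R^c)$ and $\tilde K'=P(K^\perp\oplus\R^c)$ of $\nu^*\tilde O$ are globally defined, and $\tilde K'/\tilde K\cong G$. This follows by continuity, since over the dense set $\nu^{-1}(X_\alpha)$ they are $\Im\rd\tilde\sigma$ and the preimage of $\Im\tilde p$. In the same way $\tilde K$ is oriented, extending the orientation of $\Im\rd\tilde\sigma\cong\R^m/T_x$.

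Let $\tilde S\subseteq\tilde K'$ be the preimage of the graph of $e|_{S'}$. It is an oriented $m$-manifold, closed in $\nu^*\tilde O$, so it maps properly to $\tilde\Gamma$. Its image lies over the closure of $X_\alpha$, and over $X_\alpha$ its class is the generator belonging to $\Gamma'$. By induction on $\alpha$, using the long exact sequence in Borel--Moore homology, the classes $[\tilde S]$ generate $H^\BM_m(\tilde\Gamma;\Z)$.

We now compute $\eta[\tilde S]$. By \eqref{eqneg}, $\Ker\varpi P$ projects isomorphically to a maximal negative subbundle of $E$. So by \S\ref{s22}, $\varpi$ is injective on $\tilde K$, and the induced map $G\to\nu^*O/\varpi(\tilde K)$ is surjective with maximal negative kernel. We call this quotient $G^+$; it is oriented as $O$ and $\tilde K$ are. The fibres of $\tilde S\to S'$ are affine spaces over $\tilde K$. Hence the zeros of $\varpi$ on $\tilde S$ correspond to the zeros of $e^+$ on $S'$, with the same localized Euler class up to sign. The zeros lying over $\cY$ are those at which $e\ne0$.

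Thus $\eta[\tilde S]=0$ if $e=0$. Otherwise, part (i) of the theorem with $\Psi=\omega$, proved next, shows that $(S,G,e)$ is admissible. Then $\eta[\tilde S]=\pm\nu_*\kappa(S,G,e)$ by Lemma \ref{lemkappa}. With \eqref{eqdiff} and \eqref{eqeta}, this proves the first assertion of the theorem.

\subsection{The identities (i) and (ii)}

Take an algebraic chart meeting $\nu(S)$, with $E$ and $F$ trivialized. We use the following principle. Suppose a holomorphic covariant tensor on the total space of $E$, relative to $Z$, vanishes on the graphs of $\tau^{-a}s$ over $\{z=\tau^b\}$ for all $\tau\ne0$. Then its pullback by $(\nu,\hat e)$ vanishes, for any local meromorphic lift $\hat e$ of $e$ to $\Ker\nu^*t$.

To see this, normalize the closure of the family of graphs. At a general point over any component of $\Gamma$, the normalization is smooth, with coordinates $(\xi_0,\ldots,\xi_d)$ in which $\tau$ is a power of $\xi_0$. The vector fields $\partial/\partial\xi_1,\ldots,\partial/\partial\xi_d$ are tangent to the graphs, and at $\xi_0=0$ their images span the tangent space of $\Gamma$. So the tensor vanishes on a dense open subset of $\Gamma$. The preimage of the smooth locus of $\Gamma'$ in $\Gamma$ is smooth of dimension $d$, so the tensor vanishes on it. This preimage contains the image of a general point under $(\nu,\hat e)$, and the principle follows.

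For (ii), multiply \eqref{eqcartan} by $\tau^{-2a}$. This shows that $\rd\bigl(Q(e,e)\bigr)-2\Theta(-,e,e)$, regarded as a 1-form on the total space of $E$, vanishes on the graphs. So it vanishes on $S$.

For (i), work in a minimal chart around the image of a general point of $D_j$. Represent $\Psi$ by a chain map, and extend its components to $V$. As $\rd\nu$ takes $TS$ to $\Ker\nu^*\rd s$, we get a holomorphic tensor on $TS^{\otimes l}\otimes K^\perp\otimes K^\perp$. It descends to $G$ and is independent of choices, since this holds over $X_\alpha$, where it is the map induced by $\Psi$ on cohomology.

Write $\mathbf v=(v_1,\ldots,v_l)$. That $\Psi$ is a chain map gives, for $v_k,w\in TV$ and $e\in E$,
\[
\Psi(\mathbf v,\rd s(w),e)+\sum_{k=1}^l\Psi(v_1,\ldots,\rd s(v_k),\ldots,v_l,w,e)+\Psi(\mathbf v,w,t(e))\equiv0\mod I.
\]
Put $e=s$. As $t(s)\in I^2F$, the first two terms add up to $\Upsilon(\mathbf v,w,s,s)$ for some holomorphic tensor $\Upsilon$. Multiply by $\tau^{-2a}$ and apply the principle. For vector fields $v_k,w$ on $S$, omitting $\rd\nu$ from the notation, we obtain
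\begin{equation}
\label{eqends}
\Psi(\mathbf v,\rd\hat e(w),\hat e)+\sum_{k=1}^l\Psi(v_1,\ldots,\rd\hat e(v_k),\ldots,v_l,w,\hat e)=\Upsilon(\mathbf v,w,\hat e,\hat e).
\end{equation}

Choose coordinates on $S$ in which $D_j=\{\zeta=0\}$, and a lift $\hat e=\zeta^{\mu_j}u$, where $u$ is a holomorphic section of $K^\perp$ lifting a generator of $\ell$. Take $w=\zeta\,\partial/\partial\zeta$, and let the $v_k$ be among the other coordinate vector fields. Then
\[
\rd\nu(w)=O(\zeta),\qquad\rd\hat e(v_k)=O(\zeta^{\mu_j}),\qquad\rd\hat e(w)=\zeta^{\mu_j}\bigl(\mu_ju+O(\zeta)\bigr).
\]
Divide \eqref{eqends} by $\zeta^{2\mu_j}$ and put $\zeta=0$. This leaves $\mu_j\Psi(\mathbf v,u,u)=0$. As $\mu_j\ne0$, part (i) holds at general points of $D_j$, and so on all of $D_j$. This proves Theorem \ref{thmjump}.

\section{Proof of Theorem \ref{thmres}}
\label{s6}

Euler classes of odd rank bundles are torsion, so suppose that $G$ has rank $2k$. In this section a {\it connection\/} on an orthogonal bundle is a smooth connection which preserves $Q$ and has $(0,1)$-part $\db$. We write $\Phi$ for the $(1,1)$-part of its curvature. Adding a $(1,0)$-form $A$ to the connection adds $\db A$ to $\Phi$.

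Normalize the Pfaffian so that $\Pf(\Phi)$ represents $\Eul(G)$ for the Chern connection of a real form of $G$. For any other connection, $\Pf(\Phi)$ has the same Dolbeault class. If $A\in\mathfrak{so}(G)$ preserves an isotropic subspace $U$, then
\begin{equation}
\label{eqpf}
\Pf(A)=\det\Bigl(\tfrac{\sqrt{-1}}{2\pi}A|_U\Bigr)\cdot\Pf\bigl(A|_{U^\perp/U}\bigr).
\end{equation}
The Poincar\'e dual of $\kappa(S,G,e)$ has Hodge type $(k,k)$, and $S$ is projective. So it is enough to show that its Dolbeault class is zero.

\subsection{A logarithmic connection with zero Pfaffian}

Locally write $e=gu$, with $u$ a holomorphic generator of $\ell$, and put $q=Q(u,u)$. Choose a smooth splitting of $\ell\subseteq G$. Locally it is given by a section $c$ of $G$ with $Q(c,u)=1$. Then
\[
\Xi(x)=Q(c,x)u-Q(u,x)c
\]
is a global smooth section of $\mathfrak{so}(G)$, with $\Xi u=u-qc$.

Choose a Hermitian metric on $\ell$, with local connection form $\theta_0$. Then $\theta=\rd\log g+\theta_0$ is a global $(1,0)$-form on $S\setminus D$, with logarithmic poles of residue $\mu_j$ along $D_j$. Since $q$ vanishes on $D$, the form $q\theta$ is smooth and pulls back to zero on every $D_j$.

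We claim that there is a connection $\nabla$ on $G$ with
\begin{equation}
\label{eqnabla}
\nabla u=Ru+\theta_0u-q\theta\,c.
\end{equation}
Start with any connection $\nabla^0$, and let $y$ be the right hand side of \eqref{eqnabla} minus $\nabla^0u$. It is a smooth $(1,0)$-form, and
\[
Q(y,u)=Q(Ru,u)-q\,\rd\log g-\tfrac12\rd q=0
\]
by \eqref{eqR1}. So the skew endomorphism $x\mapsto Q(c,x)y-Q(y,x)c$ takes $u$ to $y$. It does not depend on the choice of $u$, and adding it to $\nabla^0$ proves the claim.

On $S\setminus D$ the connection $\nabla'=\nabla-\theta\,\Xi$ satisfies $\nabla'e=Re$, which is holomorphic. Hence $\Phi'=\Phi-\db(\theta\,\Xi)$ kills $e$. Under $\mathfrak{so}(G)\cong\Lambda^2G$, the form $\Phi'$ thus takes values in $\Lambda^2$ of the bundle $e^\perp$ of rank $2k-1$. The Pfaffian is a multiple of the $k^{\rm th}$ exterior power, so $\Pf(\Phi')=0$.

As $\Xi$ is decomposable, $\Xi\wedge\Xi=0$ and $\Xi\wedge\db\Xi=0$. Also $\theta\wedge\theta=0$. So $\db(\theta\,\Xi)$ has square zero, and expanding $\Pf(\Phi')=0$ gives
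\[
\Pf(\Phi)=\db(\theta\wedge T)\ \text{ on }S\setminus D,\qquad\text{where}\quad T=\tfrac{\rd}{\rd\lambda}\big|_{\lambda=0}\Pf(\Phi+\lambda\Xi).
\]
Here $T$ is a smooth $(k-1,k-1)$-form on $S$. By the Poincar\'e--Lelong formula, as currents on $S$ we have
\[
\db(\theta\wedge T)=\Pf(\Phi)+2\pi\sqrt{-1}\,\sum\nolimits_j\mu_j[D_j]\wedge T.
\]

Now pull back to $D_j$. By \eqref{eqnabla}, $\nabla-R$ preserves $\ell$ there. As $R$ is holomorphic, $\Phi$ preserves $\ell$, and so induces a form $\Phi_j$ with values in $\mathfrak{so}(H_j)$. Also $\Xi$ acts as $1$ on $\ell$ and as $0$ on $H_j$. By \eqref{eqpf} we have $T|_{D_j}=\frac{\sqrt{-1}}{2\pi}\Pf(\Phi_j)$. Therefore
\begin{equation}
\label{eqresidue}
\Pf(\Phi)-\sum\nolimits_j\mu_j[D_j]\wedge\Pf(\Phi_j)\quad\text{is $\db$-exact.}
\end{equation}

\subsection{Identifying the residues}

It remains to show that $\Pf(\Phi_j)$ has the Dolbeault class of $\Eul(H_j)$. This needs an argument, because $\nabla$ need not preserve $\ell$, while $\nabla-R$ need not preserve $Q$. It is here that we use \eqref{eqR2}.

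Consider all connections $\nabla$ on $G|_{D_j}$ such that $\nabla-R$ preserves $\ell$. Two of them differ by a form with values in the stabilizer of $\ell$, so they give the same Dolbeault class $[\Pf(\Phi_j)]$. We may therefore choose $\nabla$ as we like among them. We may also replace $D_j$ by a smooth blow-up, since pullback on Dolbeault cohomology is then injective.

Let $U\subseteq G|_{D_j}$ be the saturation of the subsheaf spanned by all $R_{v_1}\cdots R_{v_l}u$, for $l\ge0$ and $v_1,\ldots,v_l\in TD_j$. It contains $\ell$ and is preserved by $R$. It is isotropic, by \eqref{eqR2} and the self-adjointness of $R$. After blowing up we may suppose that $U$ is a subbundle.

Choose a connection $\nabla^0$ on $G|_{D_j}$ preserving $\ell$ and $U$. It induces a connection on $H_j$, so $\Pf(\Phi^0_j)$ has the Dolbeault class of $\Eul(H_j)$. Using a smooth splitting $G\cong U\oplus U^*\oplus U^\perp/U$ compatible with $Q$, define the skew $(1,0)$-form
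\[
\tilde R=R|_U\oplus\bigl(-(R|_U)^*\bigr)\oplus0,
\]
and put $\nabla=\nabla^0+\tilde R$. Then $\nabla-R$ preserves $\ell$, and $\Phi=\Phi^0+\db\tilde R$. The actions of $\tilde R$ on $U$ and $U^\perp/U$ are holomorphic, so $\db\tilde R$ acts as zero on both. Applying \eqref{eqpf} to $U/\ell\subseteq H_j$ gives $\Pf(\Phi_j)=\Pf(\Phi_j^0)$.

So \eqref{eqresidue} says that the Dolbeault class of $\kappa(S,G,e)$ is zero. This proves Theorem \ref{thmres}.

\begin{thebibliography}{99}

\bibitem{Behr} K. Behrend, {\it Donaldson--Thomas type invariants via microlocal geometry}, Ann. of Math. 170 (2009), 1307--1338.

\bibitem{BJ} D. Borisov and D. Joyce, {\it Virtual fundamental classes for moduli spaces of sheaves on Calabi--Yau four-folds}, Geom. Topol. 21 (2017), 3231--3311. arXiv:1504.00690.

\bibitem{Bott} R. Bott, {\it A residue formula for holomorphic vector-fields}, J. Differential Geom. 1 (1967), 311--330.

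\bibitem{BBJ} C. Brav, V. Bussi and D. Joyce, {\it A Darboux theorem for derived schemes with shifted symplectic structure}, J. Amer. Math. Soc. 32 (2019), 399--443.

\bibitem{Joyc} D. Joyce, {\it An introduction to d-manifolds and derived differential geometry}, in {\it Moduli spaces}, L.M.S. Lecture Notes 411, Cambridge University Press, 2014. arXiv:1206.4207.

\bibitem{Karp} I. Karpov, {\it GW/PT-correspondence for CY 4-fold-II: Virtual Classes}, arXiv:2611.03566, 2026.

\bibitem{KiLi} Y.-H. Kiem and J. Li, {\it Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013), 1025--1050.

\bibitem{KiPa} Y.-H. Kiem and H. Park, {\it Localizing virtual cycles for Donaldson--Thomas invariants of Calabi--Yau 4-folds}, arXiv:2012.13167, 2020.

\bibitem{Loja} S. \L ojasiewicz, {\it Ensembles semi-analytiques}, I.H.E.S. notes, 1965.

\bibitem{OT1} J. Oh and R.P. Thomas, {\it Counting sheaves on Calabi--Yau 4-folds, I}, Duke Math. J. 172 (2023), 1333--1409. arXiv:2009.05542.

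\bibitem{OT2} J. Oh and R.P. Thomas, {\it Complex Kuranishi structures and counting sheaves on Calabi--Yau 4-folds, II}, arXiv:2305.16441, 2023.

\bibitem{Ohts} M. Ohtsuki, {\it A residue formula for Chern classes associated with logarithmic connections}, Tokyo J. Math. 5 (1982), 13--21.

\bibitem{PaTh} R. Pandharipande and R.P. Thomas, {\it Almost closed 1-forms}, Glasgow Math. J. 56 (2014), 169--182.

\bibitem{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, {\it Shifted symplectic structures}, Publ. Math. I.H.E.S. 117 (2013), 271--328.

\bibitem{Park1} H. Park, {\it Virtual pullbacks in Donaldson--Thomas theory of Calabi--Yau 4-folds}, arXiv:2110.03631, 2021.

\bibitem{Park2} H. Park, {\it Shifted symplectic pushforwards}, arXiv:2406.19192, 2024.

\bibitem{Wall} C.T.C. Wall, {\it Determination of the cobordism ring}, Ann. of Math. 72 (1960), 292--311.

\end{thebibliography}
\end{document}
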